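\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[A short proof of localization on quantum graphs]{A short proof of
localization on quantum graphs with random vertex couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klopp and Pankrashkin which
derives localization on a lattice quantum graph with random Kirchhoff
couplings from a finite volume condition on a discrete operator. The
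discrete Green function controls the eigenfunctions through one change
of variable at a single vertex. The strong disorder regime and the band
edges are then treated by elementary estimates.
\end{abstract}

\maketitle

\section*{Introduction}

This note deals with Schr\"odinger operators on the cubic lattice graph
whose vertices carry independent random coupling constants. Klopp and
Pankrashkin~\cite{KP} proved that the spectrum is pure point wherever an
energy dependent discrete operator satisfies a finite volume fractional
moment condition, and they checked this condition at large disorder and
at the band edges. We prove these results again, under the same
assumptions, by a much shorter argument.

Localization on metric graphs is also known for random edge
potentials~\cite{EHS,Sch}, for random edge lengths~\cite{KP2} and on
radial trees~\cite{DFS}; recent results for the lattice graph can be
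found in~\cite{MS}. We are not aware of a second proof of the criterion
of~\cite{KP}. The original one is modelled on the theory of lattice
operators~\cite{Az,AM,ASFH}, see also~\cite{AW2,St}, in which one
resamples a coupling constant, interpolates by H\"older's inequality,
and concludes with the RAGE theorem. In~\cite{KP} this scheme is carried
out on the edges. It then needs a resampling at both ends of an edge, a
pair of energy dependent oblique projections, and a Hilbert--Schmidt
bound for the resolvent. At the band edges it also needs Lifshitz
asymptotics and Combes--Thomas estimates.

None of these tools is used below. We work at the vertices and impose a
Dirichlet condition at one of them, $n$. The resulting Green function
gives the shape $\psi/\psi(n)$ of an eigenfunction, while $|\psi(n)|^2$
is the Jacobian for passing from the coupling at $n$ to the energy.
Interpolation is replaced by the inequality
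$xy\le x^{2-s}y^s+x^sy^{2-s}$, so that no part of the decay rate is
lost. Continuous spectrum is excluded because it would produce an
orthonormal sequence in a compact set. At a band edge, a Poincar\'e
inequality along one coordinate direction suffices.

Several ingredients have well-known origins. The change of variable is a
form of spectral averaging~\cite{KS,SW}. The weights
$|\psi(n)|^{2-s}|\psi(m)|^s$ come from~\cite{Az,AW1}, and they were
applied to an energy dependent operator in~\cite{KSS}. The compactness
argument is a variant of the mechanism behind the RAGE
theorem~\cite{AG}. The proof that eigenvalues are simple is the usual
rank one argument, cf.~\cite{Si,JS}. The recursion in
section~\ref{s-fin} is due to Aizenman, Schenker, Friedrich and
Hundertmark~\cite{ASFH} and is reproduced for completeness. In
section~\ref{s-edge}, the use of a net of sites with large potential is
borrowed from~\cite{DS}, and the polynomial expansion of the inverse
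from~\cite{DMS}.

Section~\ref{s-model} describes the model and lists the standard facts
which we take for granted. The core of the proof is
section~\ref{s-cond}; it replaces theorem~1 and proposition~6
of~\cite{KP}. The main result is theorem~\ref{th-main}, which contains
theorem~10 of~\cite{KP}. Sections~\ref{s-strong} and~\ref{s-edge}
recover theorems~12, 13 and~15 of that paper. (We use the numbering of
its arXiv version.)

\section{Schr\"odinger operators on the lattice graph}\label{s-model}

\subsection{Deterministic Hamiltonians}

Let $h_1,\dots,h_d$ be the standard basis of $\ZZ^d$, let
$|m|=\sum_j|m_j|$, and let $\Lambda_N=\{m:\max_j|m_j|\le N\}$. Fix
lengths $l_j>0$ and real potentials $U_j\in L^2[0,l_j]$. The edge
$\epsilon=(m,j)$ is a copy of $[0,l_j]$ running from $m$ to $m+h_j$. We
write $\HH=\bigoplus_{m,j}L^2[0,l_j]$, and $P_\epsilon$ is the
projection onto the summand labelled by $\epsilon$. If
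$f\in\bigoplus_{m,j}H^2[0,l_j]$ is continuous at the vertices, then
$f(m)$ is its value at $m$, and
\[
f'(m):=\sum_{j=1}^d\big(f'_{m,j}(0)-f'_{m-h_j,j}(l_j)\big).
\]
Given real numbers $\alpha(m)$, $A=\diag(\alpha(m))$, and a set
$\Lambda\subset\ZZ^d$, let $H_A^\Lambda$ act as $-d^2/dt^2+U_j$ on those
$f$ for which
\[
f'(m)=\alpha(m)f(m)\quad(m\in\Lambda),\qquad
f(m)=0\quad(m\notin\Lambda).
\]
These operators are self-adjoint, see e.g.~\cite{BGP}. We put
$H_A:=H_A^{\ZZ^d}$ and $H^0:=H_A^{\emptyset}$. The set $\spec H^0$ is
discrete and consists of the Dirichlet eigenvalues of the edges. On each
edge one has the usual estimate
\begin{equation}\label{eq-ell}
\|y\|_{H^2}\le C\big(\|-y''+U_jy\|+\|y\|\big).
\end{equation}
For finite $\Lambda$, the operator $H_A^\Lambda$ is the direct sum of a
part of $H^0$ and of an operator on finitely many edges, which has a
compact resolvent. Hence a compact set disjoint from $\spec H^0$ meets
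its spectrum in finitely many eigenvalues of finite multiplicity.

Let $E\in\RR\setminus\spec H^0$. A solution of $-y''+U_jy=Ey$ on an edge
is determined by its values at the two ends. For $\xi\in l^2(\ZZ^d)$,
let $\gamma(E)\xi$ be the function which solves this equation on all
edges and has the vertex values $\xi$. Locally uniformly in $E$,
\begin{equation}\label{eq-gamma}
\|P_{m,j}\gamma(E)\xi\|\le C\big(|\xi(m)|+|\xi(m+h_j)|\big).
\end{equation}
Let $\varphi_j,\vartheta_j$ be the solutions with
$\varphi_j(0)=\vartheta_j'(0)=0$ and $\varphi_j'(0)=\vartheta_j(0)=1$.
A direct computation gives $(\gamma(E)\xi)'(m)=(M(E)\xi)(m)$, where
$M(E)=\tau(E)-a(E)$,
\[
a(E)=\sum_{j=1}^d
\frac{\vartheta_j(l_j;E)+\varphi_j'(l_j;E)}{\varphi_j(l_j;E)},\qquad
b_j(E)=\frac1{\varphi_j(l_j;E)},
\]
and the matrix $\tau$ has the entries $\tau_{mn}=b_j(E)$ for
$m-n=\pm h_j$ and $\tau_{mn}=0$ otherwise. Integration by parts gives
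$M(E)-M(E')=(E-E')\gamma(E')^*\gamma(E)$, so that
\begin{equation}\label{eq-der}
M'(E)=\gamma(E)^*\gamma(E).
\end{equation}
A subscript $\Lambda$ will denote compression to $l^2(\Lambda)$. The
vertex conditions say precisely that
\begin{equation}\label{eq-ker}
\ker(H^\Lambda_A-E)=\gamma(E)\ker\big(M_\Lambda(E)-A_\Lambda\big).
\end{equation}

\subsection{Random couplings}

Let $\alpha_\omega(m)$ be independent random variables with a common
bounded density $\rho$ whose support is $[\alpha_-,\alpha_+]$, and let
$\lambda>0$. For $A=\lambda A_\omega$,
$A_\omega=\diag(\alpha_\omega(m))$, the above operators are denoted by
$H_\omega$ and $H^\Lambda_\omega$. Put
\[
K_\Lambda(E):=M_\Lambda(E)-\lambda A_{\Lambda,\omega},\qquad
G_\Lambda(m,n;E):=K_\Lambda(E)^{-1}(m,n).
\]
The second quantity is used for finite $\Lambda$ only, and it is set to
zero unless $m,n\in\Lambda$. For fixed $E$ it exists almost surely,
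because $\det K_\Lambda(E)$ is a non-zero polynomial in the couplings.

The following standard facts locate the spectrum and are needed only in
sections~\ref{s-strong} and~\ref{s-edge}. Almost surely,
$\spec H_\omega$ equals a non-random set $\Sigma$, and the spectrum of
$M(E)-\lambda A_\omega$ equals
$\spec M(E)-\lambda[\alpha_-,\alpha_+]$, see~\cite{KS,PF}. An energy
$E\notin\spec H^0$ lies in $\spec H_A$ if and only if
$0\in\spec(M(E)-A)$, see~\cite{BGP}. Thus, for such $E$,
\begin{equation}\label{eq-spec}
E\in\Sigma\iff\kappa_-(E)\le0\le\kappa_+(E),\qquad
\kappa_\pm:=\pm2\sum_{j}|b_j|-a-\lambda\alpha_\mp .
\end{equation}
The functions $\kappa_-<\kappa_+$ are continuous, and by~\eqref{eq-der}
they are non-decreasing on each component of $\RR\setminus\spec H^0$.
Hence $\Sigma\setminus\spec H^0$ is a union of non-degenerate intervals.

\section{Conditions for localization}\label{s-cond}

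For a Borel set $F\subset\RR$ and edges $\epsilon,\epsilon'$ put
\[
\mu^{\epsilon,\epsilon'}(F):=
\sup\big\{\|P_{\epsilon'}u(H_A)P_\epsilon\|:\
u\text{ Borel},\ |u|\le\one_F\big\}.
\]
This is the upper spectral measure of~\cite{KP}, that is, the largest
total variation on $F$ of the spectral measure of two unit vectors
carried by $\epsilon$ and $\epsilon'$. If $F$ is open, the regularity of
Borel measures allows one to restrict the supremum to continuous $u$.

\begin{theorem}\label{th-pp}
If $\sum_{\epsilon'}\mu^{\epsilon,\epsilon'}(F)^2<\infty$ for every edge
$\epsilon$, then the spectrum of $H_A$ in $F$ is pure point. In
particular, this holds if the sums without squares are finite.
\end{theorem}

\begin{proof}
Suppose not. Then there are a unit vector $f=P_\epsilon f$ and a bounded
Borel set $F_0\subset F$ such that the restriction $\nu$ of the spectral
measure of $f$ to $F_0$ is non-zero and has no atoms. The function
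$\theta(E)=\nu((-\infty,E])/\nu(\RR)$ maps $\nu$ to a multiple of the
Lebesgue measure on $[0,1]$. Hence the vectors
\[
f_k:=\one_{F_0}(H_A)\,e^{2\pi ik\theta(H_A)}f,\qquad k=1,2,\dots,
\]
are orthogonal, $\|f_k\|^2=\nu(\RR)$, and $f_k\to0$ weakly. As $F_0$ is
bounded, so is the sequence $H_Af_k$. By~\eqref{eq-ell} and the compact
embedding of $H^2$ into $L^2$, we get $\|P_{\epsilon'}f_k\|\to0$ for
each $\epsilon'$. Since
$\|P_{\epsilon'}f_k\|\le\mu^{\epsilon,\epsilon'}(F)$, dominated
convergence yields $\|f_k\|\to0$, a contradiction.
\end{proof}

We turn to the random operator. Given $n\in\Lambda$, let $Z_n$ be the
set of the eigenvalues of $H_\omega^{\Lambda\setminus\{n\}}$ outside
$\spec H^0$. It is countable and does not depend on $\alpha_\omega(n)$.

\begin{prop}\label{p-simple}
Let $\Lambda\subset\ZZ^d$ be arbitrary and $E_0\in\RR\setminus\spec H^0$.
Almost surely, for each $n\in\Lambda$, all eigenfunctions of
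$H^\Lambda_\omega$ with eigenvalues in $Z_n\cup\{E_0\}$ vanish at $n$.
Consequently, almost surely $E_0$ is not an eigenvalue and all
eigenvalues outside $\spec H^0$ are simple.
\end{prop}

\begin{proof}
Fix $n$ and all couplings except $\alpha_\omega(n)$. If $\xi$ and
$\tilde\xi$ are null vectors of $K_\Lambda(E)$ for the values $\alpha$
and $\tilde\alpha$ of this coupling, then symmetry gives
$(\alpha-\tilde\alpha)\overline{\xi(n)}\tilde\xi(n)=0$. So a given $E$
has an eigenfunction not vanishing at $n$ for at most one value of
$\alpha_\omega(n)$, and only countably many values have to be excluded.
The first claim follows by Fubini's theorem. (The exceptional set is
Borel: by weak compactness in $l^2$, it is a countable union of closed
subsets of $[\alpha_-,\alpha_+]^{\ZZ^d}$.)

A multiple eigenvalue has an eigenfunction vanishing at any prescribed
vertex, so it belongs to every $Z_n$. It remains to note that,
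by~\eqref{eq-ker}, no eigenfunction vanishes at all vertices.
\end{proof}

The next estimate is the main step.

\begin{prop}\label{p-av}
Let $F$ be a compact interval disjoint from $\spec H^0$, let $\Lambda$
be finite, and let $\psi_k$ be the normalized eigenfunctions of
$H_\omega^\Lambda$ with eigenvalues in $F$. For $s\in(0,1)$ and
$m,n\in\Lambda$,
\begin{equation}\label{eq-av}
\EE\sum_k|\psi_k(n)|^{2-s}|\psi_k(m)|^s\le
\frac{\|\rho\|_\infty}{\lambda}\int_F\EE|\xi_E(m)|^s\,dE,
\end{equation}
where
\begin{equation}\label{eq-xi}
\xi_E:=\delta_n-\sum_{|n'-n|=1}
G_{\Lambda\setminus\{n\}}(\,\cdot\,,n';E)\,\tau_{n'n}(E).
\end{equation}
\end{prop}

\begin{proof}
Fix all couplings except $x=\lambda\alpha_\omega(n)$. The set
$F\cap Z_n$ is finite. For $E\in F\setminus Z_n$ the matrix
$K_{\Lambda\setminus\{n\}}(E)$ is invertible, and $\xi_E$ is the only
vector in $l^2(\Lambda)$ such that $\xi_E(n)=1$ and $K_\Lambda(E)\xi_E$
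vanishes away from $n$. Thus
\[
K_\Lambda(E)\xi_E=\big(\sigma(E)-x\big)\delta_n,\qquad
\sigma(E):=\big(M(E)\xi_E\big)(n),
\]
and neither $\xi_E$ nor $\sigma(E)$ depends on $x$. Differentiate
$\sigma(E)-x=\langle\xi_E,K_\Lambda(E)\xi_E\rangle$ in $E$. The terms
containing $\partial_E\xi_E$ drop out, because this vector vanishes at
$n$. So~\eqref{eq-der} gives
\[
\sigma'(E)=\|\gamma(E)\xi_E\|^2>0 .
\]
By~\eqref{eq-ker}, a point $E\in F\setminus Z_n$ is an eigenvalue
exactly when $\sigma(E)=x$, and its normalized eigenfunction is then
$\gamma(E)\xi_E/\sqrt{\sigma'(E)}$. By proposition~\ref{p-simple}, the
eigenvalues in $Z_n$ almost surely contribute nothing to the sum
in~\eqref{eq-av}. This sum therefore equals
\[
\sum_{E\in F\setminus Z_n:\ \sigma(E)=x}
\frac{|\xi_E(m)|^s}{\sigma'(E)} .
\]
Its integral over $x\in\RR$ is $\int_F|\xi_E(m)|^s\,dE$, by the
substitution $x=\sigma(E)$ on each component of $F\setminus Z_n$. The
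density of $x$ is at most $\|\rho\|_\infty/\lambda$, and averaging over
the other couplings completes the proof.
\end{proof}

To pass to the infinite graph we use a routine fact, whose proof is
given in the appendix.

\begin{prop}\label{p-conv}
If $u$ is bounded and continuous, then $u(H_A^{\Lambda_N})\to u(H_A)$
strongly as $N\to\infty$.
\end{prop}

We say that $H_\omega$ is \emph{localized} in a set $X$ if two
properties hold. First, almost surely its spectrum in $X$ is pure point,
with simple eigenvalues and exponentially decaying eigenfunctions.
Second, for each compact $F\subset X$ there are $C,c>0$ such that, for
all edges,
\begin{equation}\label{eq-mu}
\EE\,\mu_\omega^{(m,j),(m',j')}(F)\le Ce^{-c|m-m'|}.
\end{equation}
The choice $u(E)=\one_F(E)e^{-itE}$ shows that~\eqref{eq-mu} includes
dynamical localization.

\begin{prop}\label{p-meas}
Let $F$ be a compact interval disjoint from $\spec H^0$. Suppose that,
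with some $s\in(0,1)$ and $B,c>0$,
\begin{equation}\label{eq-fm}
\EE|G_\Lambda(m,n;E)|^s\le Be^{-c|m-n|}
\end{equation}
for all finite $\Lambda$, all $m,n$ and all $E\in F$. Then $H_\omega$ is
localized in $F$, and~\eqref{eq-mu} holds with the same $c$.
\end{prop}

\begin{proof}
By~\eqref{eq-xi} and~\eqref{eq-fm}, the right-hand side
of~\eqref{eq-av} is at most $Ce^{-c|m-n|}$, with $C$ independent of
$\Lambda$. Add the same bound with $m$ and $n$ interchanged. Since
$xy\le x^{2-s}y^s+x^sy^{2-s}$ for $x,y\ge0$, we obtain
\[
\EE\sum_k|\psi_k(m)|\,|\psi_k(n)|\le 2Ce^{-c|m-n|}.
\]
This holds for all $m,n\in\ZZ^d$, as $\psi_k$ vanishes at the vertices
outside $\Lambda$. Let $\epsilon=(m,j)$, $\epsilon'=(m',j')$, and
$Q_\Lambda:=\sum_k\|P_\epsilon\psi_k\|\,\|P_{\epsilon'}\psi_k\|$.
By~\eqref{eq-gamma} we have $\EE Q_\Lambda\le C'e^{-c|m-m'|}$. For
continuous $u$ with $|u|\le\one_F$, proposition~\ref{p-conv} gives
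\[
\|P_{\epsilon'}u(H_\omega)P_\epsilon\|\le
\liminf_{N}\|P_{\epsilon'}u(H^{\Lambda_N}_\omega)P_\epsilon\|
\le\liminf_{N}Q_{\Lambda_N}.
\]
The supremum of the left-hand side over $u$ is the upper spectral
measure of the interior of $F$. It equals
$\mu_\omega^{\epsilon,\epsilon'}(F)$ almost surely, because the ends of
$F$ are not eigenvalues by proposition~\ref{p-simple}. Fatou's lemma now
proves~\eqref{eq-mu}.

It follows that almost surely
$\sum_{m',j'}e^{c|m'|/2}\mu_\omega^{\epsilon,(m',j')}(F)<\infty$ for all
$\epsilon$. The spectrum in $F$ is then pure point by
theorem~\ref{th-pp}, and it is simple by proposition~\ref{p-simple}. If
$\psi$ is a normalized eigenfunction with eigenvalue $E\in F$, then
$u=\one_{\{E\}}$ gives
$\|P_\epsilon\psi\|\,\|P_{\epsilon'}\psi\|\le
\mu_\omega^{\epsilon,\epsilon'}(F)$. Choosing $\epsilon$ with
$P_\epsilon\psi\ne0$ shows that $\psi$ decays exponentially.
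\end{proof}

\section{The finite volume criterion}\label{s-fin}

The criterion involves two constants attached to $\rho$. Let
$\alpha,\alpha'$ be independent with the density $\rho$. Put
\[
C_s:=\sup\EE\Big|\big[(J-\diag(\alpha,\alpha'))^{-1}\big]_{jk}\Big|^s,
\]
the supremum being taken over real symmetric $2\times2$ matrices $J$ and
over $j,k\in\{1,2\}$. (The larger classes of matrices allowed
in~\cite{ASFH,KP} can only increase $C_s$, which strengthens the
hypothesis of the criterion.) Let $D_s$ be the best constant in
\begin{equation}\label{eq-dec}
\EE|f(\alpha)g(\alpha)|^s\le D_s\,\EE|f(\alpha)|^s\,\EE|g(\alpha)|^s,
\qquad f(x)=\frac1{x-z_1},\quad g(x)=\frac{x-z_2}{x-z_3},
\end{equation}
where $z_1,z_2,z_3\in\CC$. Letting $z_2\to\infty$ shows that
$g(x)=1/(x-z_3)$ is admissible too. Put $\tilde C_s:=C_sD_s^2$. The
following statement is checked in the appendix.

\begin{prop}\label{p-const}
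One has $C_s<\infty$ for $0<s<1$ and $D_s<\infty$ for $0<s<1/2$.
\end{prop}

Subscripts on $\EE$ will indicate averaging over the couplings at the
listed vertices only. By the Schur complement formula, the block of
$G_\Lambda$ on two vertices $m,n$ equals
$(J-\lambda\diag(\alpha_\omega(m),\alpha_\omega(n)))^{-1}$, where $J$ is
real symmetric and independent of these two couplings. The case of one
vertex is analogous. Hence
\begin{equation}\label{eq-apr}
\EE_{m,n}|G_\Lambda(m,n;E)|^s\le C_s\lambda^{-s},\qquad 0<s<1 .
\end{equation}

From now on fix $s\in(0,1/2)$. For a finite set $\Lambda\ni0$ and
$E\notin\spec H^0$, let $T_m:=\sum_{n\notin\Lambda}|\tau_{mn}(E)|^s$,
$\Theta:=\sum_{m\in\Lambda}T_m$, and
\[
\beta_\Lambda(E):=\big(1+\tilde C_s\lambda^{-s}\Theta\big)
\max_{W\subset\Lambda}\sum_{m\in\Lambda}T_m\,\EE|G_W(0,m;E)|^s .
\]
This is the quantity which is assumed to be less than $1$
in~\cite[proposition~8]{KP}. Indeed, the weight used there for
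$m\in\Lambda$ and $n\notin\Lambda$ is
\[
k_\Lambda(m,n;E)=|\tau_{mn}|^s+
\tilde C_s\lambda^{-s}T_m\sum_{m'\in\Lambda}|\tau_{nm'}|^s,
\]
and its sum over $n\notin\Lambda$ is
$T_m(1+\tilde C_s\lambda^{-s}\Theta)$. Define
\[
\LL:=\big\{E\in\RR\setminus\spec H^0:\ \beta_\Lambda(E)<1
\text{ for some finite }\Lambda\ni0\big\}.
\]

\begin{prop}\label{p-fin}
The set $\LL$ is open, and on each compact $F\subset\LL$ the
bound~\eqref{eq-fm} holds with some $B,c>0$.
\end{prop}

\begin{proof}
The variables $|G_W(0,m;E)|^s$ are almost surely continuous at any given
energy, and they are bounded in $L^2(\PP)$ by~\eqref{eq-apr} with $2s$
in place of $s$. So $\beta_\Lambda$ is continuous and $\LL$ is open.
Moreover, $F$ is covered by finitely many sets
$\{E:\beta_\Lambda(E)<\beta\}$ with $\beta\in(0,1)$, and it suffices to
treat one of them. Fix $E$ in this set and put
$w(y):=\sup_V\EE|G_V(0,y)|^s$, where $V$ runs over all finite sets.

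Let $y\notin\Lambda$, let $V$ contain $0$ and $y$, and put
$W=V\cap\Lambda$, $W'=V\setminus\Lambda$. Applying the resolvent
identity twice to $K_V$ and $K_W\oplus K_{W'}$, we get
\begin{align*}
G_V(0,y)={}&-\sum G_W(0,m)\,\tau_{mm'}\,G_{W'}(m',y)\\
&+\sum G_W(0,m)\,\tau_{mm'}\,G_V(m',n)\,\tau_{nn'}\,G_{W'}(n',y),
\end{align*}
with sums over $m,n\in W$ and $m',n'\in W'$. The matrices $G_W$ and
$G_{W'}$ are independent. In a term of the second sum write
\[
Y_1=|G_W(0,m)|^s,\qquad Y=|G_V(m',n)|^s,\qquad Y_2=|G_{W'}(n',y)|^s .
\]
By Cramer's rule, $G_V(m',n)$ is a multiple of a function $f$
from~\eqref{eq-dec} in each of the variables $\alpha_\omega(n)$ and
$\alpha_\omega(m')$. Similarly, $G_W(0,m)$ is a multiple of an
admissible $g$ in $\alpha_\omega(n)$, and so is $G_{W'}(n',y)$ in
$\alpha_\omega(m')$. Use~\eqref{eq-dec} in each of these two variables,
and then~\eqref{eq-apr}:
\[
\EE_{m',n}(Y_1YY_2)\le D_s^2\,(\EE_nY_1)(\EE_{m',n}Y)(\EE_{m'}Y_2)
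\le\tilde C_s\lambda^{-s}(\EE_nY_1)(\EE_{m'}Y_2).
\]
Thus $\EE(Y_1YY_2)\le\tilde C_s\lambda^{-s}\,\EE Y_1\,\EE Y_2$. By
translation invariance, $\EE|G_{W'}(n',y)|^s\le w(y-n')$ for any $n'$.
Put $L=1+\max_{m\in\Lambda}|m|$. Summing the terms, with
$|\sum z_i|^s\le\sum|z_i|^s$, we arrive at
\[
w(y)\le\beta_\Lambda(E)\max_{|n'|\le L}w(y-n')
\qquad\text{for }|y|\ge L .
\]
Since $w\le C_s\lambda^{-s}$, iteration gives
$w(y)\le C_s\lambda^{-s}\beta^{\lfloor|y|/L\rfloor}$. By translation
invariance, this is~\eqref{eq-fm}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th-main}
Let $s\in(0,1/2)$ and $X\subset\RR\setminus\spec H^0$. Suppose that for
each $E\in X$ there is a finite set $\Lambda\ni0$ with
$\beta_\Lambda(E)<1$. Then $H_\omega$ is localized in the open set
$\LL\supset X$. In particular, its spectrum in $X$ is almost surely pure
point.
\end{theorem}

\begin{proof}
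By propositions~\ref{p-fin} and~\ref{p-meas}, $H_\omega$ is localized in
each compact interval contained in $\LL$. Countably many such intervals
cover $\LL$, and finitely many cover any compact subset of it.
\end{proof}

The eigenvalues are then dense in $\Sigma\cap\LL$, which is a union of
non-degenerate intervals; that is, any spectrum in $\LL$ is dense pure
point.

\section{Localization at strong disorder}\label{s-strong}

Here it is enough to take $\Lambda=\{0\}$.

\begin{theorem}\label{th-strong}
For each $E_0\in\RR$ there is $C>0$ such that, for all $\lambda\ge C$,
the operator $H_\omega$ is localized in
\[
\big\{E\le E_0:\ \dist(E,\spec H^0)\ge C/\lambda\big\},
\]
and its spectrum in this set is dense pure point.
\end{theorem}

\begin{proof}
By~\eqref{eq-apr},
\[
\beta_{\{0\}}(E)\le t(1+D_s^2t),\qquad
t:=2C_s\sum_{j=1}^d|b_j(E)/\lambda|^s .
\]
So there is $\eta>0$, independent of $E$ and $\lambda$, such that
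$E\in\LL$ whenever $\max_j|b_j(E)|\le\eta\lambda$. The entire function
$\varphi_j(l_j;\cdot)$ has only simple zeros, all in $\spec H^0$, and it
tends to $+\infty$ as $E\to-\infty$, see~\cite{LS}. Hence
$|b_j(E)|\le C_1\big(1+\dist(E,\spec H^0)^{-1}\big)$ for $E\le E_0$.
Take $C=2C_1/\eta$ and apply theorem~\ref{th-main}.
\end{proof}

Once $C/\lambda$ is smaller than a given $\varepsilon>0$, this gives
proposition~11 and theorems~12 and~13 of~\cite{KP}. The presence of
spectrum can be read off from~\eqref{eq-spec}. If
$0\in[\alpha_-,\alpha_+]$, then for all $\lambda$ the set $\Sigma$
contains the bands $\{|a|\le2\sum_j|b_j|\}$ of the operator with zero
couplings. If $\alpha_-<0$ and $E_1<\inf\spec H^0$, then
$\kappa_+(E_1)>0$ for large $\lambda$. As $a(E)\to+\infty$ for
$E\to-\infty$, see~\cite{LS}, the function $\kappa_+$ then has a zero
below $E_1$, and this zero belongs to $\Sigma$.

\section{Localization near band edges}\label{s-edge}

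Now $\lambda>0$ is arbitrary. Since $\LL$ is open, the criterion has to
be verified at one energy only.

\begin{prop}\label{p-edge}
Let $E\in\RR\setminus\spec H^0$. If $\kappa_-(E)\ge0$ or
$\kappa_+(E)\le0$, then $E\in\LL$.
\end{prop}

\begin{proof}
In the first case put $K=M(E)-\lambda A_\omega$ and
$v(m)=\lambda(\alpha_+-\alpha_\omega(m))$. In the second case put
$K=\lambda A_\omega-M(E)$ and
$v(m)=\lambda(\alpha_\omega(m)-\alpha_-)$. Then $v\ge0$ and
$K\ge2\sum_j|b_j|\pm\tau+v$ with the corresponding sign. Therefore
\begin{equation}\label{eq-form}
\langle\xi,K\xi\rangle\ge
|b_1|\sum_m\big(|\xi(m+h_1)|-|\xi(m)|\big)^2+\sum_mv(m)|\xi(m)|^2,
\end{equation}
where $b_1\ne0$. Choose $\delta>0$ with $\PP(v(0)<\delta)\le1/2$. Let
$\ell$ be a large integer and $N=\ell^3$; the constants $C,c>0$ below do
not depend on $\ell$.

Call $\omega$ \emph{good} if, for every $m\in\Lambda_N$, one has
$v\ge\delta$ at one of the sites $m^i=m+ih_1$, $0\le i<\ell$. This fails
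with probability at most $|\Lambda_N|2^{-\ell}$. For good $\omega$ and
$m\in\Lambda_N$, walking from $m$ to such a site and using the
Cauchy--Schwarz inequality gives
\[
|\xi(m)|^2\le\sum_{i=0}^{\ell-1}
\Big(2\delta^{-1}v(m^i)|\xi(m^i)|^2+
2\ell\big(|\xi(m^{i+1})|-|\xi(m^i)|\big)^2\Big).
\]
Sum over $m\in\Lambda_N$ and use~\eqref{eq-form}. We find that the
compression $\hat K$ of $K$ to any $W\subset\Lambda_N$ satisfies
$c\ell^{-2}\le\hat K\le R$, where $R$ is a non-random bound for $\|K\|$.
Hence $\hat K^{-1}=R^{-1}\sum_{k\ge0}(1-\hat K/R)^k$. The terms with
$k<|m|$ have a zero entry at $(0,m)$, so that
\[
|G_W(0,m;E)|\le C\ell^2e^{-c|m|/\ell^2}.
\]
Only vertices with $|m|\ge N$ contribute to $\beta_{\Lambda_N}$. On the
set where $\omega$ is not good we use the Cauchy--Schwarz inequality
and~\eqref{eq-apr} with the exponent $2s$. Altogether, for these $m$,
\[
\EE|G_W(0,m;E)|^s\le C\ell^{2s}e^{-cs\ell}+
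C\big(|\Lambda_N|2^{-\ell}\big)^{1/2}.
\]
As $|\Lambda_N|$ and $\Theta$ grow polynomially in $\ell$, it follows
that $\beta_{\Lambda_N}(E)\to0$ as $\ell\to\infty$.
\end{proof}

\begin{theorem}\label{th-edge}
If $E_0\notin\spec H^0$ is a boundary point of $\Sigma$, then $H_\omega$
is localized in a neighborhood of $E_0$.
\end{theorem}

\begin{proof}
If $\kappa_-(E_0)<0<\kappa_+(E_0)$, then by continuity
and~\eqref{eq-spec} a neighborhood of $E_0$ would lie in $\Sigma$. So
$E_0\in\LL$ by proposition~\ref{p-edge}, and theorem~\ref{th-main}
applies.
\end{proof}

\appendix

\section{Proofs of propositions~\ref{p-conv} and~\ref{p-const}}

\begin{proof}[Proof of proposition~\ref{p-conv}]
Let $\chi_N$ equal $1$ near the vertices of $\Lambda_N$ and $0$ near all
other vertices. Take it constant on the edges whose ends carry equal
values, and interpolate by fixed smooth profiles on the remaining edges.
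For $f\in\dom H_A$, the function $\chi_Nf$ lies in the domains of both
$H_A$ and $H_A^{\Lambda_N}$, and the two operators agree on it. Also,
$\chi_Nf\to f$ in $\bigoplus H^2$. Therefore
\[
(H_A^{\Lambda_N}-i)^{-1}(H_A-i)f=
\chi_Nf+(H_A^{\Lambda_N}-i)^{-1}(H_A-i)(f-\chi_Nf)\longrightarrow f .
\]
This is strong resolvent convergence, which implies the claim
by~\cite[theorem~VIII.20]{RS}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p-const}]
For fixed $t\in(-1,1)$ one has, uniformly in $z\in\CC$,
\begin{equation}\label{eq-mom}
c(1+|z|)^t\le\EE|\alpha-z|^t\le C(1+|z|)^t .
\end{equation}
The upper bound holds because $\rho$ is bounded and compactly supported.
The lower bound follows from the upper one for $-t$, since
$\EE Y\cdot\EE Y^{-1}\ge1$ for $Y>0$.

Let $\Gamma=(J-\diag(\alpha,\alpha'))^{-1}$ and
$q=(J_{22}-\alpha')^{-1}$. The formula for the inverse of a $2\times2$
matrix gives $\Gamma_{12}^2=\Gamma_{11}(\Gamma_{22}-q)$, so
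$|\Gamma_{12}|\le|\Gamma_{11}|+|\Gamma_{22}|+|q|$. Each of
$\Gamma_{11}$, $\Gamma_{22}$, $q$ has the form $(z-x)^{-1}$, where $x$
is one of $\alpha,\alpha'$ and $z$ is independent of $x$. Hence
$C_s\le3\sup_z\EE|\alpha-z|^{-s}<\infty$.

Now let $s<1/2$ and $p=(1+|z_2|)^s(1+|z_1|)^{-s}(1+|z_3|)^{-s}$. The
bound $|\alpha-z_2|\le C(1+|z_2|)$, the Cauchy--Schwarz inequality
and~\eqref{eq-mom} with $t=-2s$ give $\EE|fg|^s\le Cp$. The bound
$|\alpha-z_3|\le C(1+|z_3|)$ and~\eqref{eq-mom} with $t=\pm s$ give
$\EE|f|^s\,\EE|g|^s\ge cp$. Thus $D_s<\infty$.
\end{proof}

\end{document}
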